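# One copy of the density network suffices: neural SDEs beyond the Föllmer drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tzen and Raginsky showed that a diffusion with a neural drift can sample a target $f\gamma$ to accuracy $\varepsilon$ in relative entropy. They assume that $f\ge c>0$, that $f$ and $\nabla f$ are $L$-Lipschitz, and that a network of size $s$ approximates both. Their drift has size $s\cdot\mathrm{poly}(d,L,1/c,1/\varepsilon)$. We reduce the size to $s+O(d\log(dL/\varepsilon))$, with polynomially bounded new weights, and remove the lower bound on $f$ and the assumptions on $\nabla f$. Relative entropy can be replaced by the Rényi divergence of order $\infty$. If $\log f$ is a ReLU network of size $s$, then size $O(s+d)$ suffices for every accuracy. Finally, we prove an unconditional exponential lower bound showing that our size bound cannot be reached by approximating the Föllmer drift.

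## 1. Introduction

Let $\gamma$ denote the standard Gaussian measure on $\mathbb R^d$, and also its density, and let $Z\sim\gamma$. For a drift $b$, let $\mu_b$ be the law of $X_1$, where
$$dX_t=b(X_t,t)\,dt+dW_t,\qquad X_0=0 .$$
We ask how small a neural network $b$ can be if $\mu_b$ is to approximate a given law $\mu=f\gamma$.

In a *net*, each neuron applies an activation function to an affine combination of the inputs and earlier neurons. The outputs are affine combinations of the same kind. The *size* is the number of neurons, and the *weights* are the coefficients.

We write $D$ for relative entropy and $D_\infty(\mu\|\nu)=\log\operatorname{ess\,sup}d\mu/d\nu$. Thus $D_\infty(\mu\|\nu)\le\varepsilon$ means $\nu\ge e^{-\varepsilon}\mu$. This bounds relative entropy, all Rényi divergences and total variation by $\varepsilon$. The letter $C$ and the notation $O(\cdot)$ involve only absolute constants.

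### Previous results

The main theorem of Tzen and Raginsky [1, Theorem 3.1] assumes the following.

- $f\ge c>0$, and $f$ and $\nabla f$ are $L$-Lipschitz.
- The activation $\sigma$ is differentiable and universal, for example a smooth sigmoid.
- On every ball, $f$ and $\nabla f$ are uniformly approximated by a $\sigma$-net $\hat f$ of polynomial size and its gradient.

It gives a net $b$ with activations $\sigma,\sigma',\mathrm{ReLU}$ such that $D(\mu\|\mu_b)\le\varepsilon$. This net contains $\mathrm{poly}(d,L,1/c,1/\varepsilon)$ copies of $\hat f$. They form a Monte Carlo approximation of the Föllmer drift
$$b^*(x,t)=\nabla\log \mathbb E f(x+\sqrt{1-t}\,Z).$$
The dependence on $L$ and $1/c$ matters, because these are typically exponential in $d$, even for product measures.

Vargas et al. [2] added a discretization bound. Reu et al. [3] transferred the theorem to Ornstein–Uhlenbeck models, with the same assumptions and again polynomial size. Cole and Lu [4] approximate the Ornstein–Uhlenbeck score from a net for $\log f$, allowing a small quadratic growth of $\log f$. Their rates are polynomial in the accuracy, with prefactors that can be exponential in $d$. General score approximation results such as [5, 6] have sizes exponential in the ambient or intrinsic dimension. To my knowledge, the polynomial overhead of [1] has not been removed. On the negative side, Montanari and Vu [7] give computational obstructions for denoising drifts, conditional on conjectured information–computation gaps.

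### New results

All drifts constructed below are globally Lipschitz. Their time input can be $t$ or, as in [1], $\sqrt{1-t}$. The given nets may use arbitrary activations.

A drift built from a given net and additional ReLU neurons has *amplitude at most $P$* if the new weights are bounded by $P$ and $\sup_t|b(X_t,t)|\le P$ with probability at least $0.98$.

**Theorem 1 (density nets).** Let $\mu=f\gamma$ be a probability measure, $\hat f$ a net, $L\ge1$ and $0<\varepsilon\le 1/2$. In each case below, the stated bound is achieved by a drift of amplitude $\mathrm{poly}(d,L,1/\varepsilon)$ consisting of **one copy of $\hat f$ and $O(d\log(dL/\varepsilon))$ ReLU neurons.**

(a) If $\hat f$ is $L$-Lipschitz and $\delta=\|f-\hat f\|_{L^2(\gamma)}\le1$, then
$$D(\mu\|\mu_b)\le\min\{2\delta,\ \delta^2/c\}+\varepsilon .$$
Here $c=\inf f$, and the second entry is omitted if $c=0$.

(b) If $f$ is $L$-Lipschitz and $|f-\hat f|\le\varepsilon^2/C$ on the cube $\|x\|_\infty\le CL\varepsilon^{-1}\sqrt{d\log(1/\varepsilon)}$, then $D_\infty(\mu\|\mu_b)\le\varepsilon$.

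Part (a) assumes no regularity of $f$, and it contains the theorem of [1]. Indeed, under the assumptions of [1], take $\hat f$ with accuracy $\delta_0=\max\{\varepsilon/8,\sqrt{c\varepsilon}/4\}$ on $[-R_0,R_0]^d$, where $R_0=C\sqrt{\log(dL/\varepsilon)}$, and clip its input to this cube. The resulting net is $(L+1)$-Lipschitz. Its $L^2(\gamma)$ error is at most $\delta_0+L\sqrt d\,e^{-R_0^2/4}\le2\delta_0$. Part (a), applied with $\varepsilon/2$, then gives $D(\mu\|\mu_b)\le\varepsilon$.

Theorem 1 follows from a statement about log-densities.

**Theorem 2 (log-density nets).** Let $p=e^F\gamma$ be a probability density, where $F$ is $\Lambda$-Lipschitz and $\Lambda\ge1$. Let $0<\varepsilon\le1/100$, $R=24\Lambda\sqrt{d\log(1/\varepsilon)}$ and $Q=[-R,R]^d$. In each case below there is a drift with $D_\infty(p\|\mu_b)\le13\varepsilon$.

(a) If a net $V$ satisfies $|V-F|\le\varepsilon$ on $Q$, the drift consists of one copy of $V$ and $O(d\log(d\Lambda/\varepsilon))$ ReLU neurons. Its amplitude is $\mathrm{poly}(d,\Lambda,1/\varepsilon,\sup_Qe^F)$.

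(b) If $F$ is a ReLU net of size $s$, the drift is a ReLU net of size $O(s+d)$, **independently of $\varepsilon$ and $\Lambda$.**

The same size bounds hold when the target is the law of $aY$, where $Y\sim p$ and $a\ge1$.

**Corollary 3 (sub-Gaussian targets).** Let $\mu$ have Lebesgue density $e^H$, with $H$ locally Lipschitz. Suppose that $H(x)\le A-|x|^2/A$ and $|\nabla H(x)|\le A(1+|x|)$ for some $A\ge1$, and let $0<\varepsilon\le1/2$. If a net of size $s$ approximates $H$ within $\varepsilon/C$ on a centered cube of side $\mathrm{poly}(d,A,1/\varepsilon)$, then a drift of size $s+O(d\log(dA/\varepsilon))$ achieves $D_\infty(\mu\|\mu_b)\le\varepsilon$.

The last theorem shows that a departure from the method of [1] is necessary. Let $X^*$ be the diffusion with drift $b^*$, so that $X_1^*\sim\mu$.

**Theorem 4 (separation).** There is a smooth, bounded, strictly increasing activation $\sigma$ with the following property. For every large $d$ there is a target $\mu=f\gamma$ such that $f\ge1/3$, both $f$ and $\nabla f$ are $2^{O(d)}$-Lipschitz, and $f$ is exactly a $\sigma$-net of size $d+O(1)$. Put $N=2^{d/12}$. Every net $b$ with inputs $(x,t,\sqrt{1-t})$, activations $\sigma,\sigma',\mathrm{ReLU}$, size at most $N$ and weights bounded by $2^N$ satisfies both of the following.

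1. $\int_0^1\mathbb E|b(X_t^*,t)-b^*(X_t^*,t)|^2dt>1/25$.
2. If $\mathbb P(\sup_t|b(X_t,t)|\le N)\ge9/10$, then $\mathrm{TV}(\mu,\mu_b)>1/10$.

These targets satisfy all the assumptions of [1], and Theorem 1 samples them with $O(d^2+d\log(1/\varepsilon))$ neurons. By statement 1, approximating their Föllmer drifts takes $L^{\Omega(1)}$ neurons, even with doubly exponential weights. By statement 2, the polynomial dependence of the amplitude on $L$ in Theorem 1 is unavoidable.

**Scope.** These are representation theorems and do not give faster numerical samplers. Our drifts grow linearly at infinity, whereas the drift in [1] is bounded. We claim no weight bound in Theorem 2(b). Our nets allow skip connections. If these are forbidden, the sizes in Theorems 1 and 2(a) change by a constant factor in the overhead and an additive $O(d\ell)$, where $\ell$ is the depth of the given net. This holds because the added parts have width $O(d)$ and logarithmic depth.

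### The method

By Brownian scaling, an arbitrarily long Langevin trajectory fits into unit time if it is shrunk in space. A final linear drift restores the scale while adding little noise. Thus time, rather than network size, pays for repeated evaluations of the density. Related ideas are the dilation path of Chehab and Korba [8] and the use of strong drifts to accelerate mixing by Christie et al. [9].

To avoid derivatives, we replace the potential by flat terraces separated by thin trenches. The gradient of this new potential can be computed exactly from one value of the old one.

## 2. Three network constructions

For $r\ge0$, let $[u]_r=(u+r)_+-(u-r)_+-r$ denote clipping to $[-r,r]$, applied coordinatewise to vectors. The level $r$ may itself be computed by the net. Clipping a scalar, absolute values, and pairwise maxima and minima each cost $O(1)$ ReLU neurons.

Let $R=2^mh$ with $m\ge1$, and let $0<w\le1/6$. Partition $Q=[-R,R]^d$ into cubes of side $2h$, called *cells*. The *core* of the cell with center $\bar y$ is $\{y:\|y-\bar y\|_\infty\le(1-3w)h\}$.

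**Lemma 5 (terraces).** For any function $v:\mathbb R^d\to[0,B]$ there is $U\in C^1(\mathbb R^d)$, with Lipschitz gradient, such that:

- $U=0$ outside $Q$;
- $0\le U\le v(\bar y)$ on the cell with center $\bar y$, and $U=v(\bar y)$ on its core;
- $|\nabla U|\le2(B+2)/(wh)$.

Moreover, $\nabla U$ is computed exactly using one evaluation of $v$ and $O(d(m+\log d))$ ReLU neurons, with weights polynomial in $R$, $B$ and $1/(wh)$.

*Proof.* We first locate the cell. For $u\in\mathbb R$ and $1\le j\le m$, put
$$g_0=\min(|u|,R),\qquad g_j=|g_{j-1}-2^{-j}R|,$$
$$e_0=u,\qquad e_j=e_{j-1}-2^{-j}R\,[e_{j-1}/(wh)]_1 .$$
Set $g(u)=g_m$ and $r(u)=u-e_m$.

If $|u|\le R$, then $g(u)$ is the distance from $u$ to the center of its grid interval. Otherwise $g(u)=h$. If $g(u)\le(1-w)h$, then inductively each $e_{j-1}$ differs from $u$ by a multiple of $2h$, so $|e_{j-1}|\ge wh$. The second recursion is then exact bisection, and $r(u)$ is the center of the interval.

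Next we use a smoothed maximum. For $z=(z_0,\dots,z_d)$, let
$$S(z)=\max_q\,\big(q\cdot z-|q|^2/2\big),$$
where $q$ ranges over the probability simplex. Its gradient $\Pi(z)$ is the Euclidean projection of $z$ onto the simplex, and is therefore Lipschitz. Explicitly, $\Pi_i(z)=(z_i-\theta)_+$, where $\sum_i(z_i-\theta)_+=1$. Solving this equation gives
$$\theta=\max_{1\le j\le d+1}\frac{(\text{sum of the $j$ largest entries of }z)-1}{j}.$$
In particular,
$$z_i\le\max_j z_j-1\quad\Longrightarrow\quad\Pi_i(z)=0.\tag{1}$$
There are sorting networks on $n$ inputs with $O(n\log n)$ comparators and depth $O(\log n)$ [10]. Hence $\Pi$ is a ReLU net of size $O(d\log(2d))$.

Let $K=(B+2)/w$, and for $1\le i\le d$ let $z_i(y)=K\big(g(y_i)/h-1+2w\big)$. On the cell with center $\bar y$, define
$$U(y)=S(v(\bar y),z(y))-S(0,z(y))=\int_0^{v(\bar y)}\Pi_0(u,z(y))\,du\in[0,v(\bar y)].$$
Put $U=0$ outside $Q$. For $u\in[0,B]$, (1) has two consequences.

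- If some $g(y_j)\ge(1-w)h$, then $z_j\ge B+2$. So $\Pi_0(u,z)=0$, and $\Pi(u,z)$ does not depend on $u$. Thus $U$ vanishes near all cell boundaries.
- If $g(y_i)\le(1-3w)h$, then $z_i\le-1$, so $\Pi_i(u,z)=0$. Thus $\Pi_0=1$ and $U=v(\bar y)$ on the core.

The chain rule gives
$$\partial_iU=\frac Kh\operatorname{sign}(y_i-\bar y_i)\,q_i,\qquad q_i=\Pi_i(v(\bar y),z)-\Pi_i(0,z).$$
Since $q_i$ vanishes near $y_i=\bar y_i$ and near the cell boundary, $\nabla U$ is Lipschitz. Its norm is at most $2K/h$.

To compute $q_i$, replace $\bar y$ by $(r(y_1),\dots,r(y_d))$. Either these two points coincide, or the first consequence applies and both versions of $q_i$ vanish. The computed $q_i$ also vanishes outside $Q$.

Finally, let $\xi_i=2(y_i-r(y_i))/h$. Whenever $q_i\ne0$, the number $\xi_i$ has the sign of $y_i-\bar y_i$, and $|\xi_i|\ge1\ge|q_i|$. Therefore, everywhere,
$$\partial_iU=\frac K{2h}\big(|\xi_i+q_i|-|\xi_i-q_i|\big).\qquad\blacksquare$$

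**Lemma 6 (logarithm).** For $H\ge2$ and $0<\alpha<1$, a ReLU net of size $O(\log(H/\alpha))$, with weights $\mathrm{poly}(H,1/\alpha)$, approximates $\log$ within $\alpha$ on $[1,H]$.

*Proof.* We combine bisection with the median trick of Lu et al. [11]. Let $\kappa=\alpha/2$, and let $\ell=2^n\kappa$ with $n$ minimal such that $\ell\ge1+\log H$. Put $\theta_j=\exp(2^{-j}\ell)$ and $u_0=u$, and for $1\le j\le n$ put
$$\chi_j=\min\{1,\,6(u_{j-1}-\theta_j)_+/\kappa\},\qquad u_j=u_{j-1}-\min\{(1-1/\theta_j)u_{j-1},\,e^\ell\chi_j\}.$$
Let $\lambda(u)=\sum_j2^{-j}\ell\chi_j$.

Suppose that $\log u\in[0,\ell]$ has distance at least $\kappa/6$ from $\kappa\mathbb Z$. By induction, $|u_{j-1}-\theta_j|\ge\kappa/6$, $\chi_j\in\{0,1\}$, and $u_j=u_{j-1}\theta_j^{-\chi_j}\in[1,\theta_j]$. Hence $|\lambda(u)-\log u|\le\kappa$.

For any $u\in[1,H]$, at least two of $u,\ e^{\kappa/3}u,\ e^{2\kappa/3}u$ satisfy this supposition. The median of the three values of $\lambda$ is therefore within $2\kappa$ of $\log u$. $\blacksquare$

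**Lemma 7 (backpropagation).** Let $U$ be a ReLU net of size $n$. There are ReLU nets $G_\theta$ of size $O(n)$, bounded uniformly in $y$ and $\theta$, such that $G_\theta\to\nabla U$ almost everywhere as $\theta\to\infty$.

*Proof.* Write $U=c_0+a_0\cdot y+\sum_jc_jz_j$, where $z_j=(b_j+a_j\cdot y+\sum_{i<j}w_{ji}z_i)_+$. In decreasing order of $j$, define
$$g_j=\Big[c_j+\sum_{l>j}w_{lj}g_l\Big]_{\theta z_j},$$
and set $G_\theta=a_0+\sum_jg_ja_j$. The inequality $|g_j|\le|c_j|+\sum_{l>j}|w_{lj}||g_l|$ gives the uniform bound.

For fixed $y$ and large $\theta$, the clipping is multiplication by $\mathbf 1\{z_j>0\}$, so the recursion is ordinary backpropagation. It returns $\nabla U(y)$ whenever each $z_j$ is either positive or identically zero near $y$. This holds outside finitely many hyperplanes. $\blacksquare$

## 3. Proof of Theorem 2

We treat (a) and (b) together, for a general output scale $a\ge1$.

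### Step 1. A reference density with bounded logarithmic gradient

Since $\mathbb Ee^{F(Z)}=1$, Jensen's inequality and the bound $\mathbb Ee^{\Lambda|Z|}\le e^{\Lambda\sqrt d+\Lambda^2/2}$ give
$$-\Lambda(\sqrt d+|y|)-\Lambda^2/2\le F(y)\le\Lambda(\sqrt d+|y|).\tag2$$
Let $R_1=R/2$ and $\Delta(y)=|y-[y]_{R_1}|$. Define the unnormalized density $\nu=\gamma e^{\Delta^2/2}$. It satisfies $\nabla\log\nu(y)=-[y]_{R_1}$ and is a product of identical log-concave factors $\nu_1$. We claim that
$$\int_{\|y\|_\infty>R_1}(1+e^F)\,\nu\le\varepsilon,\qquad\qquad \varepsilon\nu\ge p\ \text{ outside }Q.\tag3$$

For $|u|>R_1$ we have $\nu_1(u)\le(2\pi)^{-1/2}e^{-R_1|u|/2}$, and $\Lambda\le R_1/4$. Hence
$$\int_{|u|>R_1}e^{\Lambda|u|}\nu_1\le e^{-R_1^2/4},\qquad\int_{\mathbb R} e^{\Lambda|u|}\nu_1\le3e^{\Lambda^2/2}.\tag4$$
By (2), $1+e^F\le2\exp(\Lambda\sqrt d+\Lambda\|y\|_1)$. So the integral in (3) is at most
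$$2d\,e^{\Lambda\sqrt d}\,(3e^{\Lambda^2/2})^d\,e^{-R_1^2/4}\le\exp\big(4d\Lambda^2-36d\Lambda^2\log(1/\varepsilon)\big)\le\varepsilon.$$
Outside $Q$ we have $\Delta\ge R_1$ and $|y|\le R_1\sqrt d+\Delta$. Therefore $F\le3\Lambda\sqrt d\,\Delta\le\Delta^2/4$ and $\log(1/\varepsilon)\le\Delta^2/4$. This proves (3).

### Step 2. The potential

Take the least $m\ge1$ such that $h=2^{-m}R\le\varepsilon/(\Lambda\sqrt d)$. Then $m=O(\log(d\Lambda/\varepsilon))$. Set
$$B=1+\log(1/\varepsilon)+\max\{0,\sup_QF\},$$
$$r=\frac{\varepsilon}{\Lambda+(R+1)\sqrt d},\qquad\eta=r\sqrt{\varepsilon/d},\qquad k=\frac1{2\eta^2},\qquad w=\frac{\varepsilon\eta}{10dR}.$$
Let $G$ be the union of the cores and the complement of $Q$.

In case (a), take $U$ from Lemma 5 with $v=\min\{B,(V+\log(1/\varepsilon))_+\}$. On each cell we have $|V(\bar y)-F(y)|\le2\varepsilon$ and $\varepsilon e^{v(\bar y)}=\max\{\varepsilon,e^{V(\bar y)}\}$.

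In case (b), take the following ReLU net of size $s+O(d)$:
$$U=\min\big\{(F+\log(1/\varepsilon))_+,\ B(R-\|y\|_\infty)_+/(wh)\big\}.$$
On the cores, the first entry attains the minimum.

In both cases $0\le U\le B$ and $U=0$ outside $Q$. Using (3) outside $Q$, we also have
$$\varepsilon e^U\le\varepsilon+e^{2\varepsilon}e^F\ \text{ everywhere},\qquad\varepsilon e^U\nu\ge e^{-2\varepsilon}p\ \text{ on }G.\tag5$$
Let $\pi=\varepsilon e^U\nu/\mathcal Z$ be the corresponding probability density. By (3) and (5),
$$\mathcal Z\le(\varepsilon+e^{2\varepsilon})(1+\varepsilon)\le e^{4\varepsilon},\qquad\pi(Q)\ge1-\varepsilon,\qquad\pi\ge\varepsilon\gamma/2.\tag6$$

The Langevin drift of $\pi$ is $\beta=\frac12(\nabla U-[y]_{R_1})$. In case (a), put $\hat\beta=\beta$, which is a net by Lemma 5. In case (b), put $\hat\beta=\frac12(G_\theta-[y]_{R_1})$, with $G_\theta$ from Lemma 7 and $\theta$ to be chosen later.

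Let $M$ be $R_1\sqrt d$ plus a bound for $|\nabla U|$, and in case (b) also for all $|G_\theta|$. Then $|\beta|,|\hat\beta|\le M$, and $M$ does not depend on $\theta$.

### Step 3. Pointwise mixing

Let $d\tilde Y=\beta(\tilde Y)\,d\tau+dW$ with $\tilde Y_0=0$. We claim that, for every $\ell>0$,
$$\mathrm{Law}(\tilde Y_\tau)\ge(1-\varepsilon)\pi\ \text{ on }\{|y|\le\ell\}\quad\text{whenever }\tau\ge T_0(\ell),\tag7$$
where $T_0(\ell)=Ce^B\big(M^2+\ell^2+d+\log(1/\varepsilon)\big)$.

Assume first that $U$ is smooth. A log-concave law on $\mathbb R$ has Poincaré constant at most $12$ times its variance [12]. By (4), the normalized factor $\nu_1$ has variance at most $2$. Poincaré constants are preserved by taking products, and tilting by $e^U$ multiplies them by at most $e^{\sup U-\inf U}$ [13]. So $\pi$ has Poincaré constant at most $24e^B$. The reversible semigroup $P_\tau$ of $\tilde Y$ therefore has spectral gap at least $e^{-B}/48$.

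The Girsanov density over unit time has second moment at most $e^{M^2}$. Also, $\log\pi$ is $2M$-Lipschitz, so $\gamma(z-y)\le e^{2M^2}\pi(z)/\pi(y)$. Cauchy–Schwarz gives
$$|P_1g(y)|^2\le e^{M^2}\,\mathbb Eg(y+Z)^2\le e^{3M^2}\|g\|_{L^2(\pi)}^2/\pi(y).$$
By duality, the $\pi$-density $g_0$ of $\tilde Y_1$ satisfies $\|g_0\|_{L^2(\pi)}^2\le e^{3M^2}/\pi(0)$. The $\pi$-density of $\tilde Y_\tau$ is $P_{\tau-1}g_0$. Applying the last display to $g=P_{\tau-2}(g_0-1)$ yields
$$|P_{\tau-1}g_0(y)-1|\le\frac{\exp\big(3M^2-(\tau-2)e^{-B}/48\big)}{\sqrt{\pi(0)\pi(y)}}.$$
Together with (6), this proves (7).

For Lipschitz $U$, apply this argument to mollifications of $U$. They obey the same bounds $B$ and $M$. Their gradients converge boundedly almost everywhere, so the laws of the diffusions converge in total variation by Girsanov's theorem. Hence (7) passes to the limit.

### Step 4. The drift

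Define, in this order,
$$C_0=1+4kd(R+3)^2+4\big(k(R+2)\sqrt d+M\big)^2,\qquad R_2^2=8\big(C_0+\Lambda\sqrt d+2\Lambda^2\big),$$
$$T=4+T_0(R_2+1),\qquad\zeta=\varepsilon\min\Big\{1,\ \eta^d\min_{|x|\le R_2}p(x)\Big\},$$
$$R_3=MT+\sqrt{2T\log(4d/\zeta)},\qquad M'=M+kR_3\sqrt d .$$
Let $\rho$ be the largest number such that $k\rho\le1/4$ and $M'\rho+\sqrt{d\rho}\le\varepsilon\eta^2/6$.

In case (b), fix $\theta$ so large that the diffusions with drifts $\beta$ and $\hat\beta$ have path laws on $[0,T]$ within $\zeta/2$ in total variation. This is possible by Lemma 7, Girsanov's theorem and dominated convergence.

Consider the process with $Y_0=0$ and
$$dY=\Big(kY+\big[\hat\beta(Y)-k[Y]_{R_3}\big]_{\vartheta(\tau)}\Big)d\tau+dW,\qquad\vartheta(\tau)=\frac{M'}\rho(T+\rho-\tau)_+ .\tag8$$
The clipped term always has norm at most $M'$. For $\tau\ge T+\rho$, the drift is $ky$. For $\tau\le T$, the outer clipping is inactive and the drift is
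$$\hat\beta(y)+k\psi(y),\qquad\text{where }\psi(y)=y-[y]_{R_3}.$$
The diffusion with drift $\hat\beta$ leaves $[-R_3,R_3]^d$ before time $T$ with probability at most $2d\,e^{-(R_3-MT)^2/2T}=\zeta/2$. Since $\psi$ vanishes on this cube,
$$\mathrm{TV}\big(\mathrm{Law}(Y_{[0,T]}),\mathrm{Law}(\tilde Y_{[0,T]})\big)\le\zeta.\tag9$$

By the intermediate value theorem there is $J>0$ with $e^{kJ}=a\sqrt{T+J}$. Then $e^{kJ}\ge2$, so $J>\rho$. Also $2J^2\le e^{2kJ}=a^2(T+J)$, so $J\le a^2T$. Put $T'=T+J$ and
$$X_t=Y_{T't}/\sqrt{T'}.$$
By Brownian scaling, $X$ has unit noise. Its drift $b(x,t)$ is $\sqrt{T'}$ times the drift in (8), evaluated at $(\sqrt{T'}x,T't)$. By Lemmas 5 and 7, $b$ is a net of the claimed size.

We use only three properties of $\vartheta$: it is nonnegative, at least $M'$ before time $T$, and zero after time $T+\rho$. A single ReLU neuron with input $\sqrt{1-t}$ can provide these equally well.

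To bound the amplitude, take case (a) with $a=1$. By (2), $\log(1/\zeta)$ is polynomial in $d,\Lambda,1/\varepsilon,e^B$. Hence so are $T'$, $M'$, $1/\rho$ and all new weights. With probability at least $1-\varepsilon$, we have $\|Y\|_\infty\le R_3$ on $[0,T]$. By Doob's inequality, $\sup_{u}|\int_0^ue^{-kv}dW_{T+v}|\le1$ with probability at least $1-d\eta^2\ge1-\varepsilon$. On both events, variation of constants gives $|Y|\le\sqrt{T'}(R_3\sqrt d+2)$ throughout. The amplitude bound follows.

### Step 5. The terminal density

Variation of constants on $[T,T']$ gives
$$X_1/a=e^{-kJ}Y_{T'}=Y_T+\Xi+\eta'Z .$$
Here $\Xi$ collects the clipped drift term and the noise on $[T,T+\rho]$. The term $\eta'Z=\int_\rho^Je^{-ku}dW_{T+u}$ is Gaussian and independent of $(Y_T,\Xi)$. Our choices ensure that
$$\mathbb E\big[|\Xi|^2\mid Y_T\big]^{1/2}\le\varepsilon\eta^2/6,\qquad\eta'^2=\eta^2(e^{-2k\rho}-e^{-2kJ})\in[\eta^2/4,\eta^2].$$
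Let $\varphi$ be the density of $\eta'Z$, so that $1\le\varphi(0)\le\eta^{-d}$. The density of $X_1/a$ is $\hat p(x)=\mathbb E\varphi(x-Y_T-\Xi)$. The conditional Jensen and Minkowski inequalities give
$$\hat p(x)\ge\varphi(0)\,\mathbb E\exp\Big(-\frac{(|x-Y_T|+\varepsilon\eta^2/6)^2}{2\eta'^2}\Big).\tag{10}$$
It remains to prove that $\hat p\ge e^{-13\varepsilon}p$ everywhere.

**The region $|x|\le R_2$.** Restrict (10) to the event $|x-Y_T|\le r$. On this event, the shift $\varepsilon\eta^2/6$ changes the exponent by at most $\varepsilon$. By (7) and (9),
$$\hat p(x)\ge e^{-\varepsilon}(1-\varepsilon)\int_{|y-x|\le r}\varphi(x-y)\pi(y)\,dy-\eta^{-d}\zeta.\tag{11}$$
The subtracted term is at most $\varepsilon p(x)$.

If $y\in G$ and $|y-x|\le r$, then $\varepsilon e^{U(y)}\nu(y)\ge e^{-3\varepsilon}p(x)$. For $x\in Q$, this follows from (5), because $\log p$ is $(\varepsilon/r)$-Lipschitz on the unit ball around $x$. For $x\notin Q$, it follows from $U\ge0$, the bound $\nu(y)\ge e^{-\varepsilon}\nu(x)$, and (3). By (6), we conclude that $\pi(y)\ge e^{-7\varepsilon}p(x)$ for all such $y$.

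These $y$ carry almost all the mass of $\varphi(x-\cdot)$. First, $\mathbb P(|\eta'Z|>r)\le d\eta^2/r^2=\varepsilon$. Second, a point outside $G$ has a coordinate within $3wh$ of one of $2^m+1$ grid values, so
$$\mathbb P(x+\eta'Z\notin G)\le\frac{6wh\,d\,(2^m+1)}{\eta'\sqrt{2\pi}}\le\frac{10dRw}\eta=\varepsilon.$$
Thus (11) gives
$$\hat p(x)\ge\big(e^{-8\varepsilon}(1-\varepsilon)(1-2\varepsilon)-\varepsilon\big)p(x)\ge(1-12\varepsilon)p(x)\ge e^{-13\varepsilon}p(x).$$

**The region $|x|>R_2$.** The cube $Q$ lies in the ball of radius $R_2$. By (6), (7) and (9), $\mathbb P(Y_{T-4}\in Q)\ge1/2$. Condition on $Y_{T-4}=y_0\in Q$.

There is $u\in\mathbb R^d$ with $|u|\le|x|/4$ such that the solution of
$$\xi'=k\psi(\xi)+u,\qquad\xi_0=0,$$
satisfies $\xi_4=x$. Indeed, the equation splits into coordinates. In coordinate $i$, the endpoint is a continuous odd function of $u_i$, and it is at least $4u_i$ when $u_i\ge0$. The intermediate value theorem then gives $u_i$.

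Let $\mathsf Q$ be the law of $(y_0+\xi_\tau+W_\tau)_{\tau\le4}$, and let $\mathsf P$ be the conditional law of $(Y_{T-4+\tau})_{\tau\le4}$. Since $\psi$ is $1$-Lipschitz, Girsanov's theorem gives
$$D(\mathsf Q\|\mathsf P)\le\frac12\int_0^4\mathbb E\big(|u|+k|y_0+W_\tau|+M\big)^2d\tau\le\frac{|x|^2}4+4\big(k(R+2)\sqrt d+M\big)^2.$$
The exponent in (10) is at least $\Phi=-4k(|x-Y_T|+1)^2$. Under $\mathsf Q$, the endpoint is $x+y_0+W_4$, so $\mathbb E_{\mathsf Q}\Phi\ge-4kd(R+3)^2$. The variational inequality $\log\mathbb E_{\mathsf P}e^\Phi\ge\mathbb E_{\mathsf Q}\Phi-D(\mathsf Q\|\mathsf P)$ now yields
$$\log\hat p(x)\ge-|x|^2/4-C_0.$$
On the other hand, (2) gives $\log p(x)\le\Lambda\sqrt d+2\Lambda^2-3|x|^2/8$. By the definition of $R_2$, we have $\hat p(x)\ge p(x)$. This proves Theorem 2. $\blacksquare$

## 4. Proofs of Theorem 1 and Corollary 3

Throughout this section, put $\alpha=\varepsilon/100$ and apply Theorem 2(a) with accuracy $\alpha$.

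**Theorem 1(a).** Choose $\kappa\in[\varepsilon/2,1]$, and put
$$g=\max(\hat f,\kappa),\qquad\mathcal Z=\int g\,d\gamma,\qquad F=\log(g/\mathcal Z).$$
Then $F$ is $(L/\kappa)$-Lipschitz. Since $|\hat f(0)|\le2+L\sqrt d$ and $\mathcal Z\ge\kappa$, both $g/\kappa$ and $e^F$ are at most $\mathrm{poly}(d,L,1/\varepsilon)$ on $Q$. Lemma 6, applied to $g/\kappa$, supplies $V$ after adding a constant. We obtain a drift of the stated size and amplitude with $D_\infty(e^F\gamma\|\mu_b)\le\varepsilon/2$.

Using $\log u\le u-1$ twice,
$$D(\mu\|\mu_b)-\frac\varepsilon2\le\int f\log\frac fg\,d\gamma+\log\mathcal Z\le\int\frac{(f-g)^2}g\,d\gamma.$$
At each point, either $|f-g|\le|f-\hat f|$, or $0\le f<\kappa=g$. The last integral is therefore at most $\delta^2/\kappa+\kappa\mathbf 1\{\kappa>c\}$. The choice $\kappa=\max(\delta,\varepsilon/2)$ bounds this by $2\delta+\varepsilon/2$. The choice $\kappa=\max(c,\varepsilon/2)$ bounds it by $\delta^2/c+\varepsilon/2$. $\blacksquare$

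**Theorem 1(b).** Let $F=\log(\max(f,\alpha)/\mathcal Z)$, where the normalizing constant lies in $[1,1+\alpha]$. Then $F$ is $(L/\alpha)$-Lipschitz and $f\le e^\alpha e^F$.

For $C$ large, the hypothesis gives $|f-\hat f|\le\alpha^2/2$ on $Q$. So $\log\max(\hat f,\alpha)$ is within $\alpha/2$ of $\log\max(f,\alpha)$ there. Also $f(0)\le1+L\sqrt d$, so $f$ is polynomially bounded on $Q$. Lemma 6 with accuracy $\alpha/2$ supplies $V$, and $D_\infty(\mu\|\mu_b)\le14\alpha\le\varepsilon$. $\blacksquare$

**Corollary 3.** Let $a=\sqrt A$. If $X\sim\mu$, the logarithm of the $\gamma$-density of $X/a$ is
$$F_0(y)=H(ay)+\tfrac12|y|^2+\tfrac d2\log(2\pi A)\le A+\tfrac d2\log(2\pi A)-\tfrac12|y|^2.$$
Let $F=\max(F_0,\log\alpha)-\log\mathcal Z$, where again $\mathcal Z\in[1,1+\alpha]$. This function is constant outside a ball of polynomial radius. Its Lipschitz constant is therefore $\mathrm{poly}(d,A,1/\varepsilon)$.

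ReLU nets of size $O(\log(1/\delta))$ approximate $u^2$ within $\delta$ on $[0,1]$ [14]. So $O(d\log(dR/\alpha))$ neurons approximate $|y|^2/2$ within $\alpha/2$ on $Q$. Together with the net for $H$, this supplies $V$. Theorem 2(a) with output scale $a$ gives $D_\infty(\mu\|\mu_b)\le14\alpha$. $\blacksquare$

## 5. Proof of Theorem 4

We first show that a diffusion with bounded drift can be simulated from few drift evaluations, however irregular the drift is. The scheme is a variant of the randomized midpoint method [15]. Bencheikh and Jourdain [16] treat Euler schemes for such drifts; here we need explicit polynomial constants.

**Lemma 8.** Let $b$ be measurable with $|b|\le M$, let $0<t_0\le1$, and let $n\ge4M^2$ be a positive integer. A randomized algorithm making $n$ evaluations of $b$ samples $X_{t_0}$ with total variation error at most $CM^2/\sqrt n$.

*Proof.* Put $h=t_0/n$ and $a=M^2h\le1/4$. One step from $(x,t)$ works as follows. Take a fresh Brownian motion $W$, and write $b_v=b(x+W_v,t+v)$. Draw an independent $\tau\in(0,h)$ with density $1/(2\sqrt{h(h-\tau)})$. Put $u=2\sqrt h\,b_\tau$, and move to
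$$x+W_h+\sqrt{h-\tau}\,u.$$

Let $I=\int_0^hb_v\cdot dW_v$ and $Z=(W_h-W_\tau)/\sqrt{h-\tau}$. Relative to the law of $x+W_h$, the true and simulated steps have densities
$$r=\mathbb E\big[e^{I-\frac12\int_0^h|b_v|^2dv}\mid W_h\big],\qquad\bar r=\mathbb E\big[e^{u\cdot Z-|u|^2/2}\mid W_h\big].$$
By Itô's isometry, the first exponential differs from $1+I$ by at most $(e^a-1-a)^{1/2}\le a$ in $L^2$. Likewise, the second differs from $1+u\cdot Z$ by at most $(e^{4a}-1-4a)^{1/2}\le4a$.

For smooth compactly supported $g$, Gaussian integration by parts gives
$$\mathbb E[g(W_h)I]=\int_0^h\mathbb E[b_v\cdot\nabla g(W_h)]\,dv=\mathbb E\big[\sqrt{h-\tau}\,u\cdot\nabla g(W_h)\big]=\mathbb E[g(W_h)\,u\cdot Z].$$
So the two linear terms have the same conditional expectation given $W_h$, and $\|r-\bar r\|_2\le5a$.

Since $\mathbb EI^4\le3a^2$, Markov's inequality, applied to the linear term and to the remainder, gives $\mathbb P(r<1/2)\le Ca^2$. Hence
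$$\mathbb E(\sqrt r-\sqrt{\bar r})^2\le2\|r-\bar r\|_2^2+\|r-\bar r\|_2\,\mathbb P(r<1/2)^{1/2}\le Ca^2,$$
uniformly in $(x,t)$. The two $n$-step chains therefore have Hellinger affinity at least $1-Cna^2$. Their total variation distance is at most $Ca\sqrt n\le CM^2/\sqrt n$. $\blacksquare$

### The activation and the targets

For $d\ge1$, let $I_d=\{2^d,\dots,2^{d+1}-1\}$. Draw independent bits $\omega_n$ with $\mathbb P(\omega_n=1)=2^{-d/2}$ for $n\in I_d$. Let $A_d=\{n\in I_d:\omega_n=1\}$. By Chebyshev's inequality and Borel–Cantelli, almost surely $|A_d|=(1+o(1))2^{d/2}$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that is supported in $(-\frac12,\frac12)$ and equals $1$ on $[-\frac14,\frac14]$. Put $\kappa=1/(10\|\chi'\|_\infty)$ and
$$\sigma(u)=\arctan u+\kappa\sum_{d\ge1}4^{-d}\sum_{n\in A_d}\chi(u-n).$$
On the bumps indexed by $I_d$, the derivative of $\arctan$ is at least $4^{-d}/5$. So $\sigma$ is smooth and increases strictly from $-\pi/2$ to $\pi/2$. Both $\sigma$ and $\sigma'$ are bounded and Lipschitz, with absolute constants. Evaluating either at a point requires reading at most one bit of $\omega$.

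Index the orthants of $\mathbb R^d$ by $n(x)=2^d+\sum_i2^{i-1}\mathbf 1\{x_i>0\}\in I_d$. Define
$$S(x)=2^d+\sum_{i=1}^d2^{i-1}\Big(\frac12+\frac{\sigma(8^dx_i)}\pi\Big),$$
$$\Psi(x)=\frac{4^d}\kappa\big(\sigma(S(x))+\sigma(-S(x))\big)=\sum_{n\in A_d}\chi(S(x)-n).$$
Let $f=(1+2^{d/2}\Psi)/\mathcal Z$, normalized to be a $\gamma$-density. This is a $\sigma$-net of size $d+O(1)$, with constant depth and weights $2^{O(d)}$. Hence $f$ and $\nabla f$ are $2^{O(d)}$-Lipschitz.

We have $|\frac12+\sigma(u)/\pi-\mathbf 1\{u>0\}|\le1/(\pi|u|)$. So $|S(x)-n(x)|\le1/4$ whenever $\min_i|x_i|\ge2^{-d}$. It follows that $\Psi(x)=\mathbf 1\{n(x)\in A_d\}$ outside a set of $\gamma$-measure at most $d2^{-d}$.

Consequently $\mathcal Z\to2$, and $f\ge1/3$ for large $d$. Moreover, $f$ is within $o(1)$ in $L^1(\gamma)$ of
$$\frac12+\frac{2^d}{2|A_d|}\mathbf 1\{n(x)\in A_d\}.\tag{12}$$
In particular, the law of $n(x)$ under $\mu$ is within $o(1)$ in total variation of
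$$\lambda_d=\tfrac12\mathrm{Unif}(I_d)+\tfrac12\mathrm{Unif}(A_d).$$

### Small nets with bounded output cannot sample $\lambda_d$

Call a net *admissible* if it satisfies the restrictions in Theorem 4. Let $\bar b$ be its Euclidean projection onto the ball of radius $N$, and let $\bar X$ be the diffusion with drift $\bar b$.

**Claim.** Almost surely, for all large $d$, every admissible net and each $t_0\in\{1,1-d^{-4}\}$ satisfy
$$\mathrm{TV}\big(\mathrm{Law}(n(\bar X_{t_0})),\lambda_d\big)>0.22.$$

*Proof.* The net may depend on $\omega$. We handle this with a multi-instance argument of the kind used in non-uniform cryptography; see [17].

Round all weights to multiples of $2^{-CN^2}$. By induction over the neurons, their values are at most $2^{O(N^2)}(1+|x|)$, and errors are amplified by at most $2^{O(N^2)}$. For $C$ large, rounding therefore changes the drift by at most $2^{-N}(1+|x|)$. By Girsanov's theorem and Pinsker's inequality, it changes the law of $\bar X$ by $o(1)$.

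Now apply Lemma 8 with error $0.01$, using $O(N^4)$ steps, and output the orthant. This produces a list of $2^{O(N^4)}$ randomized algorithms, one for each rounded net and each $t_0$. The list does not depend on $\omega$. Each algorithm reads at most $q=O(N^5)$ bits of $\omega$.

Call an algorithm *good for $\omega$* if its output law is within $1/4$ of $\lambda_d$. If the claimed inequality fails at a large $d$, some algorithm on the list is good.

Fix an algorithm, and fix the bits outside $I_d$. Run the algorithm independently $k=\lfloor2^{d/2}/8\rfloor$ times, reading also the bit at each output. Suppose that it is good and that $|A_d|\ge4k$. Then each run returns a new element of $A_d$ with conditional probability at least $\frac38-\frac14=\frac18$. So the runs find $k$ distinct ones with probability at least $8^{-k}$.

On the other hand, when $\omega$ is random, each newly read bit in $I_d$ equals one with probability $2^{-d/2}$, independently of the past. The probability of finding $k$ ones is therefore at most
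$$\binom{k(q+1)}k2^{-kd/2}\le\big(e(q+1)2^{-d/2}\big)^k.$$
Since $q=O(2^{5d/12})$, it follows that for large $d$
$$\mathbb P_\omega\big(\text{the algorithm is good and }|A_d|\ge4k\big)\le\big(8e(q+1)2^{-d/2}\big)^k\le2^{-k}.$$
Since $N^4=o(k)$, the union bound over the list is summable in $d$. Borel–Cantelli proves the claim. $\blacksquare$

### Completing the proof

Fix $\omega$ for which the claim and the estimate of $|A_d|$ hold, and take $d$ large.

Suppose that statement 2 of Theorem 4 fails. Then $X$ and $\bar X$ coincide with probability at least $9/10$, and $\mathrm{TV}(\mu,\mu_b)\le1/10$. So the law of $n(\bar X_1)$ is within $0.2+o(1)$ of $\lambda_d$. This contradicts the claim.

Suppose that statement 1 fails, and let $t_0=1-d^{-4}$. By Gaussian integration by parts, $\sqrt{1-t}\,b^*(x,t)$ is the mean of the probability measure proportional to $f(x+\sqrt{1-t}\,z)\gamma(dz)$. This measure has $\gamma$-density at most $1+2^{d/2}$. The squared norm of the mean of any probability measure is at most twice its relative entropy with respect to $\gamma$. Hence $|b^*|\le Cd^{5/2}\le N$ on $[0,t_0]$.

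Projecting onto the ball of radius $N$ can therefore only reduce the distance from $b$ to $b^*$ on this interval. Girsanov's theorem and Pinsker's inequality give
$$\mathrm{TV}\big(\mathrm{Law}(X^*_{t_0}),\mathrm{Law}(\bar X_{t_0})\big)\le1/10.$$

Conditionally on $X_1^*$, the Föllmer process is a Brownian bridge. So $X_{t_0}^*=t_0X_1^*+\sqrt{t_0(1-t_0)}\,Z$, with $Z$ independent of $X_1^*$. The density (12) depends only on signs, so $\min_i|(X_1^*)_i|\ge d^{-3/2}$ with probability $1-o(1)$, as it would under $\gamma$. Also $d^{-2}\|Z\|_\infty<d^{-3/2}/2$ with probability $1-o(1)$. Thus $n(X_{t_0}^*)=n(X_1^*)$ with probability $1-o(1)$.

The law of $n(\bar X_{t_0})$ is then within $0.1+o(1)$ of $\lambda_d$, which again contradicts the claim. This proves Theorem 4. $\blacksquare$
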